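\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb, amsmath, enumerate, amsthm, hyperref}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mlog}{m_\mathrm{log}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[The optimal rate in a Tauberian theorem for sequences]{The optimal rate in the quantified Tauberian theorem for sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tauberian theorem due to Seifert bounds the decay of a vector-valued sequence in terms of a function $m$ which controls the derivatives of its boundary function. This paper replaces the known bounds, in both the finitely differentiable and the analytic case, by explicit integrals, and shows that for non-degenerate $m$ these are exact up to multiplicative constants. In the analytic case no regularity of $m$ is required. As a consequence, the worst possible rate in the Katznelson-Tzafriri theorem on Banach spaces is determined and shown to be attained by a single contraction. The method also gives an estimate on Hilbert spaces which needs no assumption of positive increase.
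\end{abstract}

\maketitle

\section{Introduction}

The study of rates of decay for discrete operator semigroups starts from the following result of Katznelson and Tzafriri \cite[Theorem~1]{KT}.

\begin{thm}\label{KT_thm}
A power-bounded operator $T$ on a complex Banach space satisfies $\|T^n(I-T)\|\to0$ as $n\to\infty$ precisely when $\sigma(T)\cap\T\subset\{1\}$.
\end{thm}

As usual, $\T$ is the unit circle, $\sigma(T)$ is the spectrum of $T$, and power-boundedness means that $\sup_{n\ge0}\|T^n\|<\infty$. The resolvent $(\lambda-T)^{-1}$ will be written as $R(\lambda,T)$.

Suppose that $\sigma(T)\cap\T=\{1\}$ and that
\begin{equation}\label{res}
\|R(\e^{\ii\theta},T)\|\le m(|\theta|),\quad 0<|\theta|\le\pi,
\end{equation}
where $m:(0,\pi]\to[1,\infty)$ is continuous and non-increasing. Let
$$\mlog(\ep)=m(\ep)\log\left(1+\frac{m(\ep)}{\ep}\right),\qquad m_k(\ep)=m(\ep)\left(\frac{m(\ep)}{\ep}\right)^{1/k}.$$
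Seifert \cite[Theorem~2.11]{Se16} proved that $\|T^n(I-T)\|=O(\mlog^{-1}(cn))$ for each $c\in(0,1)$. In \cite{Se15} he derived this estimate from a Tauberian theorem for sequences, which gives the rate $\mlog^{-1}(cn)+1/n$ when the boundary function of the sequence is analytic and the rate $m_k^{-1}(cn)$ when it is of class $C^k$. Pritchard and Seifert \cite[Theorem~2.4]{PS} removed the term $1/n$, and these appear to be the best bounds in the literature. Their sharpness is understood only in special cases. If $m(\ep)=C\ep^{-\alpha}$, then the $\mlog$-rate is optimal for $\alpha>2$ by \cite[Theorem~3.6]{Se16}, whereas for $\alpha=1$, the case of Ritt operators, it misses the true rate $1/n$ by a logarithm. On Hilbert spaces Ng and Seifert \cite{NS} obtained the rate $m^{-1}(n)$ provided that $m$ has reciprocally positive increase. For a survey see \cite{BS}, and for optimality results concerning functions on the half-line, with the singularity at infinity, see \cite{BT}, \cite{De} and \cite{DS}.

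The purpose of this paper is to find the true rates. The main result, Theorem~\ref{main}, shows that under the hypotheses of \cite[Theorem~2.1]{Se15} the rate in the analytic case is
\begin{equation}\label{omega}
\omega(n)=\int_0^\pi\min\left\{1,\;\theta\sqrt{n\,m(\theta)}\,\e^{-n/m(\theta)}\right\}\dd\theta,
\end{equation}
and that in the $C^k$ case it is
\begin{equation}\label{omega_k}
\omega_k(n)=\int_0^\pi\min\left\{1,\;\frac{m(\theta)^{k+1}}{(n+\theta^{-1})^k}\right\}\dd\theta.
\end{equation}
These rates are never worse than the earlier ones. For polynomial $m$ the second is better by a power of $n$. If $\ep m(\ep)$ is non-increasing, then the first amounts to replacing $m(\ep)/\ep$ by $\ep m(\ep)$ in the definition of $\mlog$ and taking $c=1$. Theorem~\ref{opt} shows that, for non-degenerate $m$, neither rate admits any improvement, even for scalar sequences and even along a subsequence.

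For operators, \eqref{res} forces $m(\theta)\ge|1-\e^{\ii\theta}|^{-1}$. Theorem~\ref{KT_quant} shows that $\|T^n(I-T)\|=O(\omega(n))$ and that, as soon as $m$ exceeds this trivial bound by a fixed factor greater than $1$, some contraction satisfies \eqref{res} and decays at exactly this rate. In particular, the logarithm is needed for all $\alpha>1$, and the value $c=1$ is in general not admissible in the $\mlog$-estimate. Finally, Theorem~\ref{Hilb} extends the result of Ng and Seifert to arbitrary $m$.

The upper bounds build on the Fourier-analytic method of \cite{Se15}, which has its origins in \cite{BCT} and \cite{CS}. The gain comes from treating each dyadic arc separately, with its own number of integrations by parts. The lower bounds use Cauchy transforms of measures, an idea going back to Borichev and Tomilov \cite{BT}, although the measures here are of a different kind. As in \cite{DS}, a functional-analytic argument reduces optimality to a uniform estimate.

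\section{Main results}

\subsection{Preliminaries}

Throughout, $m:(0,\pi]\to[1,\infty)$ is continuous and non-increasing, $\DD$ is the open unit disc and $\EE=\{\lambda\in\CC:|\lambda|>1\}$. The notation $a\lesssim b$ means that $a\le Cb$, where $C$ may depend on $m$, on $k$ and on the constants in the hypotheses, but not on $n$ or on any other running parameter. If $a\lesssim b\lesssim a$, then $a\asymp b$.

For a complex Banach space $X$ and $x\in\ell^\infty(\ZZ_+;X)$, put
$$G_x(\lambda)=\sum_{n\ge0}\frac{x_n}{\lambda^{n+1}},\quad\lambda\in\EE.$$
Following \cite{Se15}, a continuous function $F_x:\T\backslash\{1\}\to X$ is called a \emph{boundary function} for $G_x$ if
$$\lim_{r\to1+}\int_{-\pi}^\pi\psi(\e^{\ii\theta})G_x(r\e^{\ii\theta})\,\dd\theta=\int_{-\pi}^\pi\psi(\e^{\ii\theta})F_x(\e^{\ii\theta})\,\dd\theta$$
for every $\psi\in C(\T)$ which vanishes near $1$. Equivalently, the distribution $\sum_{n\ge0}x_n\e^{-\ii(n+1)\theta}$ coincides with $F_x$ on $\T\backslash\{1\}$. Indeed, $G_x$ is the Poisson integral of this distribution, and a Poisson integral converges locally uniformly on any open arc on which the distribution is a continuous function. Derivatives of functions on $\T$ are taken with respect to $\lambda=\e^{\ii\theta}$, so that $\frac{\dd}{\dd\theta}F(\e^{\ii\theta})=\ii\e^{\ii\theta}F'(\e^{\ii\theta})$.

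Let $\ep_p=2^{-p}\pi$ for $p\ge0$, and let
$$h_n(M)=\sqrt{nM}\,\e^{-n/M},\quad M>0,\;n\ge1.$$
Since $h_n$ is increasing and $m$ is non-increasing, splitting the integrals \eqref{omega} and \eqref{omega_k} at the points $\ep_p$ gives
\begin{equation}\label{dyadic}
\begin{aligned}
\omega(n)&\asymp\sum_{p\ge1}\ep_p\min\big\{1,\ep_ph_n(m(\ep_p))\big\},\\
\omega_k(n)&\asymp\sum_{p\ge1}\ep_p\min\big\{1,m(\ep_p)^{k+1}(n+\ep_p^{-1})^{-k}\big\}.
\end{aligned}
\end{equation}
Note also that $\omega(n)\gtrsim1/n$ whenever $\inf_\theta\theta m(\theta)>0$, because the integrand in \eqref{omega} is then bounded below for $1/(2n)\le\theta\le1/n$.

\subsection{A sharp quantified Tauberian theorem}

The following is the main result. Its hypotheses are those of the quantified part of \cite[Theorem~2.1]{Se15}.

\begin{thm}\label{main}
Let $X$ be a complex Banach space, let $x\in\ell^\infty(\ZZ_+;X)$ satisfy
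\begin{equation}\label{bdd}
\sup_{n\ge0}\bigg\|\sum_{j=0}^nx_j\bigg\|<\infty,
\end{equation}
and assume that $G_x$ has a boundary function $F_x$.
\begin{enumerate}[(a)]
\item If $F_x\in C^k(\T\backslash\{1\};X)$, where $k\ge1$, and there exists $C>0$ such that
\begin{equation}\label{Ck}
\|F_x^{(j)}(\e^{\ii\theta})\|\le C|\theta|^{\ell-j}m(|\theta|)^{\ell+1},\quad0<|\theta|\le\pi,\;0\le j\le\ell\le k,
\end{equation}
then $\|x_n\|=O(\omega_k(n))$ as $n\to\infty$.
\item If $F_x\in C^\infty(\T\backslash\{1\};X)$ and there exists $C>0$ such that
\begin{equation}\label{an}
\|F_x^{(j)}(\e^{\ii\theta})\|\le Cj!\,|\theta|\,m(|\theta|)^{j+1},\quad0<|\theta|\le\pi,\;j\ge0,
\end{equation}
then $\|x_n\|=O(\omega(n))$ as $n\to\infty$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem0}
\begin{enumerate}[(a)]
\item The theorem contains the bounds of \cite{Se15} and \cite{PS}. Indeed, if $c>0$ and $\ep=m_k^{-1}(cn)$, then
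$$\omega_k(n)\le\ep+\pi m(\ep)^{k+1}n^{-k}=(1+\pi c^k)\ep.$$
If $c\in(0,1)$, $\ep=\mlog^{-1}(cn)$ and $M=m(\ep)$, then
$$\omega(n)\le\ep+\pi^2h_n(M)\lesssim\ep+M\e^{-cn/M}\le2\ep.$$
\item Suppose that $\ep\mapsto\ep m(\ep)$ is non-increasing. Then, for large $n$,
$$\omega(n)\asymp m_*^{-1}(n),\quad\mbox{where}\quad m_*(\ep)=m(\ep)\log\big(1+\ep m(\ep)\big).$$
To see this, let $\ep=m_*^{-1}(n)$, $L=\ep m(\ep)\ge\pi$ and $u=n/m(\ep)=\log(1+L)>1$. Then $\ep h_n(m(\ep))=L\sqrt u/(1+L)\ge1/2$, so the interval $[\ep/2,\ep]$ gives $\omega(n)\gtrsim\ep$. For $v\ge1$ one has $m(v\ep)\le m(\ep)/v$, and hence
$$\omega(n)\le\ep+\ep L\int_1^\infty\sqrt{uv}\,\e^{-uv}\,\dd v\lesssim\ep+\ep L\e^{-u}\le2\ep.$$
\item Only the case $\ell=k$ of \eqref{Ck} is used in the proof.
\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a smooth function $\varphi:\RR\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. Define $\varphi_p\in C^\infty(\T)$ by $\varphi_p(\e^{\ii\theta})=\varphi(\theta/\ep_p)$ for $|\theta|\le\pi$ and $p\ge0$, so that $\varphi_0=1$. For $p\ge1$ let $\chi_p=\varphi_{p-1}-\varphi_p$. Then $\chi_p(\e^{\ii\theta})=0$ unless $\theta$ lies in
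$$A_p=\{\theta\in[-\pi,\pi]:\ep_p\le|\theta|\le4\ep_p\},$$
and $|\chi_p^{(l)}|\lesssim\ep_p^{-l}$ for each fixed $l$. Given $\psi\in C^\infty(\T)$, write
$$\check\psi(l)=\frac1{2\pi}\int_{-\pi}^\pi\e^{\ii l\theta}\psi(\e^{\ii\theta})\,\dd\theta\quad\mbox{and}\quad x_n[\psi]=\sum_{j\ge0}x_j\check\psi(n-j).$$

The first two estimates are taken from \cite{Se15}. If $s_j=x_0+\dots+x_j$, then summation by parts gives
$$x_n[\psi]=\sum_{j\ge0}s_j\big(\check\psi(n-j)-\check\psi(n-j-1)\big).$$
The function $(1-\e^{-\ii\theta})\varphi_p(\e^{\ii\theta})$ has $L^1$-norm $O(\ep_p^2)$ and its second derivative has $L^1$-norm $O(1)$, so $|\check\varphi_p(l)-\check\varphi_p(l-1)|\lesssim\min\{\ep_p^2,l^{-2}\}$. By \eqref{bdd} it follows that $\|x_n[\varphi_p]\|\lesssim\ep_p$. Since $x_n=x_n[\varphi_0]$, this yields
\begin{equation}\label{trivial}
x_n=\sum_{p\ge1}x_n[\chi_p]\quad\mbox{and}\quad\|x_n[\chi_p]\|\lesssim\ep_p.
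\end{equation}
Moreover, $\chi_p$ vanishes near $1$, so by the definition of a boundary function
$$x_n[\chi_p]=\frac1{2\pi\ii}\int_\T\lambda^n\chi_p(\lambda)F_x(\lambda)\,\dd\lambda.$$

Fix $n,p\ge1$, write $\ep=\ep_p$ and $M=m(\ep_p)$, and let
$$J(l,j)=\frac{(-1)^{l+j}\,n!}{(n+l+j)!}\,\frac1{2\pi\ii}\int_\T\lambda^{n+l+j}\chi_p^{(l)}(\lambda)F_x^{(j)}(\lambda)\,\dd\lambda.$$
Then $J(0,0)=x_n[\chi_p]$, and integration by parts gives
\begin{equation}\label{rec}
J(l,j)=J(l+1,j)+J(l,j+1)
\end{equation}
whenever $F_x$ is of class $C^{j+1}$. For each fixed $l$, and uniformly in $j$,
\begin{equation}\label{J}
\|J(l,j)\|\lesssim\frac1{(n\ep)^l\,n^j}\int_{A_p}\|F_x^{(j)}(\e^{\ii\theta})\|\,\dd\theta.
\end{equation}

In the situation of (a), \eqref{rec} gives $J(0,0)=\sum_{j=0}^k\binom kjJ(k-j,j)$, so that $\|J(0,0)\|\lesssim\ep M^{k+1}n^{-k}$ by \eqref{Ck} and \eqref{J}. A direct application of \eqref{J} gives $\|J(0,0)\|\lesssim\ep M^{k+1}\ep^k$. Together with \eqref{trivial} and \eqref{dyadic}, these bounds prove (a).

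Turning to (b), suppose first that $\inf_\theta\theta m(\theta)>0$. Assume for the moment that $M\le n$, and let $u=n/M$ and $N=\lfloor u\rfloor\ge1$. Apply \eqref{rec} repeatedly, stopping as soon as $j=N$ or $l=3$. Counting lattice paths gives
$$J(0,0)=\sum_{l=0}^2\binom{N-1+l}{l}J(l,N)+\sum_{j=0}^{N-1}\binom{j+2}{2}J(3,j).$$
In the first sum the binomial coefficient is at most $N^l$, and $N/(n\ep)\le1/(\ep M)\lesssim1$. By \eqref{an} and \eqref{J}, the norm of the second sum is at most a constant multiple of
$$\frac{M}{n^3\ep}\sum_{j=0}^{N-1}(j+1)^2\frac{j!}{u^j}\lesssim\frac1{n^2\ep},$$
because $j!\,u^{-j}\le j!\,j^{-j}\lesssim\sqrt{j+1}\,\e^{-j}$ for $0\le j\le u$. Hence
\begin{equation}\label{key}
\|x_n[\chi_p]\|\lesssim\frac1{n^N}\int_{A_p}\|F_x^{(N)}(\e^{\ii\theta})\|\,\dd\theta+\frac1{n^2\ep}.
\end{equation}
By Stirling's formula,
\begin{equation}\label{Stirling}
N!\,u^{-N}\le N!\,N^{-N}\lesssim\sqrt u\,\e^{-u},
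\end{equation}
so \eqref{an} bounds the first term in \eqref{key} by a multiple of $\ep^2M\sqrt u\,\e^{-u}=\ep^2h_n(M)$. If instead $M>n$ and $\ep\ge1/n$, then $\ep h_n(M)\ge\e^{-1}$. Taking \eqref{trivial} into account, it follows in both cases that
$$\|x_n[\chi_p]\|\lesssim\ep_p\min\big\{1,\ep_ph_n(m(\ep_p))\big\}+\frac1{n^2\ep_p},\quad\ep_p\ge\frac1n.$$
The terms with $\ep_p<1/n$ contribute $O(1/n)$ by \eqref{trivial}. Summing over $p$ and using \eqref{dyadic} gives $\|x_n\|\lesssim\omega(n)+1/n\lesssim\omega(n)$.

It remains to treat the case $\inf_\theta\theta m(\theta)=0$, where the argument begins as in \cite{PS}. Choose $\theta_0$ with $|1-\e^{\ii\theta_0}|\,m(\theta_0)<1$. By \eqref{an} the function $F_x$ is real-analytic, so by the edge-of-the-wedge theorem $G_x$ extends holomorphically across $\T\backslash\{1\}$ and agrees there with $F_x$; see \cite[Remark~2.2(c)]{Se15}. The Taylor series of the extension about $\e^{\ii\theta_0}$ converges in a disc $D$ of radius $1/m(\theta_0)$. This disc contains $1$, and the series agrees with $G_x$ on the connected set $D\cap\EE$. Thus $G_x$ extends holomorphically across all of $\T$, and $\|x_n\|$ decays exponentially. If $m$ is unbounded, then \eqref{omega} shows that $\omega(n)\gtrsim\e^{-\eta n}$ for each fixed $\eta>0$, and the result follows. If $m$ is bounded, then letting $\theta\to0$ in \eqref{an} shows that $G_x$ and all of its derivatives vanish at $1$, so $x=0$.
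\end{proof}

The next example compares the new rates with the old ones. All of the new rates are optimal, by Theorem~\ref{opt} below.

\begin{ex}\label{ex}
\begin{enumerate}[(a)]
\item Let $m(\ep)=(\pi/\ep)^\alpha$ with $\alpha\ge1$. Then
$$\omega_k(n)\asymp n^{-\frac{k}{\alpha(k+1)}},\quad\mbox{whereas}\quad m_k^{-1}(n)\asymp n^{-\frac{k}{\alpha(k+1)+1}}.$$
By Remark~\ref{rem0}(b), $\omega(n)\asymp1/n$ if $\alpha=1$ and $\omega(n)\asymp(n^{-1}\log n)^{1/\alpha}$ if $\alpha>1$.
\item Let $m(\ep)=(\pi/\ep)(\log(\e\pi/\ep))^\beta$ with $\beta>0$. Then
$$\omega(n)\asymp\frac{(\log n)^\beta\log\log n}{n},\quad\mbox{whereas}\quad\mlog^{-1}(n)\asymp\frac{(\log n)^{\beta+1}}n.$$
\item Let $M_0=1$. For $j\ge1$ put $\vartheta_j=\pi/(2M_{j-1})$ and choose $M_j>2M_{j-1}$ so large that $\vartheta_j^2\sqrt{\log M_j}\ge j$. Let $m(\pi)=1$, let $m$ equal $M_j$ on $[\pi/M_j,\vartheta_j]$ and let it be affine on the remaining intervals, so that $m(\theta)\ge\pi/\theta$. If $n_j=\lceil\mlog(\pi/M_j)\rceil$, then $\mlog^{-1}(n_j)\le\pi/M_j$ and $h_{n_j}(M_j)\asymp M_j^{-1}\sqrt{\log M_j}$. Integrating over $(0,\vartheta_j]$ gives $\omega(n_j)\gtrsim j/M_j$. Hence $\omega(n)\ne O(\mlog^{-1}(n))$, and the restriction $c<1$ in \cite[Theorem~2.1]{Se15} and \cite[Theorem~2.11]{Se16} is necessary.
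\end{enumerate}
\end{ex}

\subsection{Optimality}

The relevant measure of non-degeneracy in the analytic case is the number
$$\kappa=\inf_{0<\theta\le\pi}|1-\e^{\ii\theta}|\,m(\theta).$$

\begin{thm}\label{opt}
Let $(\tau_n)$ be a sequence of positive numbers.
\begin{enumerate}[(a)]
\item Let $k\ge1$, and assume either that $\inf_\theta\theta^km(\theta)^{k+1}>0$ or that $\theta\mapsto\theta^\gamma m(\theta)$ is non-decreasing for some $\gamma\in[0,1)$. Then $|x_n|=O(\tau_n)$ for all scalar sequences satisfying the hypotheses of Theorem~\ref{main}(a) if and only if $\omega_k(n)=O(\tau_n)$.
\item Assume that $\kappa>1$. Then $|x_n|=O(\tau_n)$ for all scalar sequences satisfying the hypotheses of Theorem~\ref{main}(b) if and only if $\omega(n)=O(\tau_n)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem1}
\begin{enumerate}[(a)]
\item Part (a) covers every $m$ with $\inf_\theta\theta m(\theta)>0$, as well as $m(\ep)=(\pi/\ep)^\alpha$ for all $\alpha\ge0$. No claim of optimality is made for functions which satisfy neither of the two conditions.
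\item If $\kappa<1$, then the last paragraph of the proof of Theorem~\ref{main} shows that every sequence satisfying \eqref{an} decays exponentially. Thus only the borderline value $\kappa=1$ is left open. Note that $\kappa\ge2$ whenever $\ep m(\ep)$ is non-increasing.
\end{enumerate}
\end{rem}

The extremal sequences are built from the following measures. Fix a smooth function $\phi\ge0$ with support in $[4,5]$ and integral $1$. Given $n\ge1$, $0<w\le1/7$ and $1-w\le r\le1$, define the complex measure $\mu=\mu_{n,w,r}$ by
$$\int f\,\dd\mu=\int_4^5f(r\e^{\ii wv})\,(r\e^{\ii wv})^{-n}\phi(v)\,\dd v.$$
Then
\begin{equation}\label{Im}
-\operatorname{Im}\int\zeta^n(1-\zeta)\,\dd\mu(\zeta)=r\int_4^5\sin(wv)\phi(v)\,\dd v\ge w.
\end{equation}
Let $U$ be the set of points at distance less than $w$ from the arc $\{r\e^{\ii wv}:4\le v\le5\}$. On the arc itself $5w/2\le\sin(4w)\le|\zeta-1|\le6w$, so
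\begin{equation}\label{U}
3w/2\le|\zeta-1|\le7w,\quad\zeta\in U.
\end{equation}
If $g$ is holomorphic on $U$, then by Cauchy's estimates each fixed derivative of $v\mapsto g(r\e^{\ii wv})$ is $O(\sup_U|g|)$ on $[4,5]$. Integration by parts therefore gives, for each fixed $L\ge0$,
\begin{equation}\label{osc}
\left|\int\zeta^tg(\zeta)\,\dd\mu(\zeta)\right|\lesssim\frac{r^{t-n}}{(1+w|t-n|)^L}\sup_U|g|,\quad t\in\ZZ_+.
\end{equation}

Several such measures will be superposed, with the help of a simple observation. Let $a_p\in[0,1]$ for $p\ge1$, suppose that $S=\sum_{p\ge1}\ep_pa_p$ is positive, and let $P=\{p\ge1:a_p>0,\;\ep_p\ge S/4\}$. Then $P$ is finite and
\begin{equation}\label{select}
\sum_{p\in P}\ep_pa_p\ge\frac S2,\qquad\sum_{p\in P}a_p\le4,
\end{equation}
since the numbers $\ep_p$ which are less than $S/4$ sum to at most $S/2$.

For $0<|\theta|\le\pi$ let
$$f_\theta(\zeta)=\frac1{m(|\theta|)(\e^{\ii\theta}-\zeta)},$$
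and let $\A$ be the set of all functions $\zeta^tf_{\theta_1}(\zeta)\cdots f_{\theta_q}(\zeta)$ with $t,q\in\ZZ_+$ and $0<|\theta_1|,\dots,|\theta_q|\le\pi$. The next result is the heart of the lower bounds in the analytic case, both for sequences and for operators.

\begin{prp}\label{meas}
Suppose that $\kappa>1$. For every sufficiently large $n$ there is a complex measure $\nu_n$ with compact support in $\DD$ such that
$$\sup_{f\in\A}\left|\int f\,\dd\nu_n\right|\lesssim1\quad\mbox{and}\quad\left|\int\zeta^n(1-\zeta)\,\dd\nu_n(\zeta)\right|\gtrsim\omega(n).$$
\end{prp}

\begin{proof}
For $p\ge1$ let
$$w_p=\frac2{7\pi}\Big(1-\frac1\kappa\Big)\ep_p\le\frac17,\qquad M_p=\min\{m(\ep_p),n\},\qquad r_p=1-\frac1{M_p}.$$
Put $a_p=\min\{1,w_ph_n(M_p)\}$ if $w_pM_p\ge1$ and $M_p\ge\sqrt n$, and $a_p=0$ otherwise. Let $S=\sum_{p\ge1}\ep_pa_p$. The first step is to show that
\begin{equation}\label{S}
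\omega(n)\lesssim S+\frac1n.
\end{equation}
Consider the first sum in \eqref{dyadic}. The terms with $w_pn<1$ contribute $O(1/n)$. So do those with $m(\ep_p)<\sqrt n$, because $h_n(\sqrt n)=n^{3/4}\e^{-\sqrt n}$. If $w_pn\ge1$ and $m(\ep_p)<1/w_p$, then the $p$-th term is at most
$$\ep_p^2h_n(1/w_p)\asymp n^{-1}(nw_p)^{3/2}\e^{-nw_p},$$
and these bounds again sum to $O(1/n)$. For every other $p$ one has $w_pM_p\ge1$ and $M_p\ge\sqrt n$, and the $p$-th term is $O(\ep_pa_p)$. This is clear if $M_p=m(\ep_p)$, while if $M_p=n$, then $a_p\ge\e^{-1}$. Thus \eqref{S} holds.

If $S\le1/n$, let $\nu_n$ be the unit point mass at $r=1-1/n$. Since $|\e^{\ii\theta}-r|^2=(1-r)^2+r|1-\e^{\ii\theta}|^2$, one has $|f_\theta(r)|\le1/(\kappa\sqrt r)\le1$ for large $n$. Hence $|f(r)|\le1$ for all $f\in\A$, and $r^n(1-r)\gtrsim1/n\gtrsim\omega(n)$.

Suppose from now on that $S>1/n$, and let $P$ be as in \eqref{select}. For $p\in P$ one has $1-w_p\le r_p<1$. Let $\mu_p=\mu_{n,w_p,r_p}$, write $U_p$ for the corresponding set $U$, and define
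$$\nu_n=\sum_{p\in P}a_p\mu_p.$$
The second assertion follows from \eqref{Im}, \eqref{select} and \eqref{S}.

To prove the first, fix $p\in P$ and omit the subscript $p$ from $w$, $M$ and $r$. Since $M\ge7$ and $n\le M^2$,
\begin{equation}\label{r}
r^{t-n}\le\e^{1+(n-t)/M},\quad t\in\ZZ_+.
\end{equation}
Let $g$ be holomorphic on $U_p$ with $|g|\le1$. It will be shown that
\begin{equation}\label{q0}
a_p\left|\int\zeta^tg\,\dd\mu_p\right|\lesssim a_p+b_p(t),
\end{equation}
where $b_p(t)=(w_p(n-t))^{-1}$ if $w_p(n-t)\ge1$ and $b_p(t)=0$ otherwise, and that
\begin{equation}\label{q1}
a_p\left|\int\zeta^tf_{\theta_1}\cdots f_{\theta_q}\,g\,\dd\mu_p\right|\lesssim1,\quad t,q\in\ZZ_+,\;0<|\theta_1|,\dots,|\theta_q|<\ep_p.
\end{equation}

Put $l=n-t$. By \eqref{osc} and \eqref{r}, the left-hand side of \eqref{q0} is at most a multiple of $a_p\e^{l/M}(1+w|l|)^{-2}$, which is $O(a_p)$ if $l\le M$. If $M<l\le n$, then $wl\ge1$. As $u\mapsto\sqrt u\,\e^{-u}$ is decreasing on $[1,\infty)$,
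$$a_p\le w\sqrt{nM}\,\e^{-n/M}\le w\sqrt{lM}\,\e^{-l/M}\le wl\,\e^{-l/M}.$$
This proves \eqref{q0}, and with it the case $q=0$ of \eqref{q1}.

Now let $q\ge1$ and write $\zeta^tf_{\theta_1}(\zeta)\cdots f_{\theta_q}(\zeta)=\sum_{j\ge t}c_j\zeta^j$. The Taylor coefficients of each factor $f_{\theta_1},\dots,f_{\theta_q}$ have modulus at most $1/M$, so for $j\ge t$ and $d=j-t+q-1$,
$$|c_j|r^j\le\frac{r^t}M\binom d{q-1}M^{-(q-1)}r^{d-(q-1)}.$$
The expression following $r^t/M$ is a Fourier coefficient of the function $y\mapsto(r+\e^{\ii y}/M)^d$. Since $|r+\e^{\ii y}/M|^2=1-(4r/M)\sin^2(y/2)$, it is at most
$$\frac1{2\pi}\int_{-\pi}^\pi\exp\left(-\frac{2rd}M\sin^2\frac y2\right)\dd y\lesssim\left(1+\frac dM\right)^{-1/2}.$$
Using $d\ge j-t$ and $r^t\le(1+t/M)^{-1/2}$ gives $|c_j|r^j\lesssim M^{-1}(1+j/M)^{-1/2}$, uniformly in $t$ and $q$. By \eqref{osc} and \eqref{r}, the modulus of the integral in \eqref{q1} is therefore at most a multiple of
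$$\frac{\e^{n/M}}M\sum_{j\ge0}\frac{(1+j/M)^{-1/2}}{(1+w|j-n|)^2}\lesssim\frac{\e^{n/M}}M\left(\frac1w\sqrt{\frac Mn}+\frac{\sqrt{nM}}{(wn)^2}\right)\lesssim\frac1{wh_n(M)}.$$
Here the sum has been split at $j=n/2$, and the inequalities $1/w\le M\le n$ have been used. As $a_p\le wh_n(M)$, this proves \eqref{q1}.

Finally, let $f=\zeta^tf_{\theta_1}\cdots f_{\theta_q}\in\A$ be arbitrary, and let $\theta_*$ be the least of the numbers $|\theta_1|,\dots,|\theta_q|$, with $\theta_*=\infty$ if $q=0$. If $|\theta|\ge\ep_p$ and $\zeta\in U_p$, then by \eqref{U}
$$|\zeta-1|\le7w_p\le\Big(1-\frac1\kappa\Big)\frac2\pi|\theta|\le\Big(1-\frac1\kappa\Big)|1-\e^{\ii\theta}|.$$
Hence $|\e^{\ii\theta}-\zeta|\ge|1-\e^{\ii\theta}|/\kappa$, and so $|f_\theta|\le1$ on $U_p$. For each $p$, all such factors of $f$ may thus be collected into the function $g$ in \eqref{q0} and \eqref{q1}. The sum $\sum_{p\in P}a_p|\int f\,\dd\mu_p|$ now splits into three parts.

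The indices with $\ep_p\le\theta_*$ are covered by \eqref{q0}. They contribute $O(1)$, because $\sum_{p\in P}a_p\le4$ and $\sum_pb_p(t)\le2$. The indices with $w_p<\theta_*<\ep_p$ are bounded in number, and each contributes $O(1)$ by \eqref{q1}. If $\theta_*\le w_p$, choose one factor $f_\theta$ of $f$ with $|\theta|=\theta_*$. By \eqref{U} one has $|\e^{\ii\theta}-\zeta|\ge w_p/2$ on $U_p$, and $m(\theta_*)\ge1/\theta_*$, so $|f_\theta|\le2\theta_*/w_p$ on $U_p$. Moving this factor into $g$ as well, \eqref{q1} bounds the $p$-th term by a multiple of $\theta_*/w_p$. These bounds sum to $O(1)$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
Sufficiency follows from Theorem~\ref{main}. For necessity, let $Y$ be the space of scalar sequences satisfying the relevant hypotheses, normed by the sum of the supremum in \eqref{bdd} and the least admissible constant $C$ in \eqref{Ck} or \eqref{an}. This space is complete. Indeed, a Cauchy sequence converges in $\ell^\infty$, its boundary functions converge locally uniformly together with the relevant derivatives, and the distributional description of boundary functions passes to the limit. If $|x_n|=O(\tau_n)$ for all $x\in Y$, then the uniform boundedness principle gives $|x_n|\lesssim\tau_n\|x\|_Y$. It therefore suffices to find, for each large $n$, a sequence $x\in Y$ such that $\|x\|_Y\lesssim1$ and such that $|x_n|\gtrsim\omega_k(n)$ in case (a) and $|x_n|\gtrsim\omega(n)$ in case (b).

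For (b), let $\nu_n$ be as in Proposition~\ref{meas} and put $x_t=\int\zeta^t(1-\zeta)\,\dd\nu_n(\zeta)$ for $t\ge0$. The partial sums are $\int(1-\zeta^{t+1})\,\dd\nu_n(\zeta)$, and for $|\lambda|\ge1$
$$G_x^{(j)}(\lambda)=(-1)^jj!\int\left(\frac1{(\lambda-\zeta)^j}+\frac{1-\lambda}{(\lambda-\zeta)^{j+1}}\right)\dd\nu_n(\zeta).$$
Since all powers of $\zeta$ and of $f_\theta$ lie in $\A$, and since $|\theta|m(|\theta|)\ge1$, it follows that $\|x\|_Y\lesssim1$. Moreover $|x_n|\gtrsim\omega(n)$, as required.

For (a), let $w_p=\ep_p/(20k)$. Put $a_p=\min\{1,m(\ep_p)^{k+1}n^{-k}\}$ if $w_pn\ge2$ and $a_p=0$ otherwise, and let $S$ and $P$ be as in \eqref{select}. Let $p_0$ be the last index with $w_{p_0}n\ge2$, so that $\ep_{p_0}\asymp1/n$. In the second sum in \eqref{dyadic}, the terms with $p>p_0$ contribute $O(\ep_{p_0}a_{p_0})$. Under the first assumption on $m$ this is because $a_{p_0}\gtrsim1$. Under the second, $\ep_pm(\ep_p)$ decreases geometrically, so the contribution is at most a multiple of $\min\{\ep_{p_0},(\ep_{p_0}m(\ep_{p_0}))^{k+1}\}\asymp\ep_{p_0}a_{p_0}$. Hence $S\gtrsim\omega_k(n)$. For $p\in P$ one has $a_p\le a_p^{\ell/k}\le m(\ep_p)^{\ell+1}n^{-\ell}$ and $n\ep_p\ge1$, so
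\begin{equation}\label{ap}
a_pn^j\le\ep_p^{\ell-j}m(\ep_p)^{\ell+1},\quad0\le j\le\ell\le k.
\end{equation}
The required sequence will have the form $x=\sum_{p\in P}a_px^p$, where the sequences $x^p$ have uniformly bounded partial sums. By \eqref{select} the partial sums of $x$ are then $O(1)$. Write $F_p$ for the boundary function of $x^p$.

Suppose first that $\inf_\theta\theta^km(\theta)^{k+1}>0$. Let $\mu_p=\mu_{n,w_p,1}$ and $x_t^p=\int\zeta^t(1-\zeta)\,\dd\mu_p(\zeta)$ for $t\ge0$. The partial sums of $x^p$ have modulus at most $2$, and $|x_n|\gtrsim S$ by \eqref{Im} and \eqref{select}. By \eqref{osc}, $|x_t^p|\lesssim w_p(1+w_p|t-n|)^{-k-2}$. As $1/w_p\le n$, it follows that $F_p\in C^k(\T)$ and that $|F_p^{(j)}|\lesssim n^j$ for $0\le j\le k$. In view of \eqref{ap}, the boundedly many $p$ with $w_p<|\theta|<\ep_p$ contribute $O(|\theta|^{\ell-j}m(|\theta|)^{\ell+1})$ to $F_x^{(j)}(\e^{\ii\theta})$. For all other $p$, the distance from $\e^{\ii\theta}$ to the support of $\mu_p$ is at least a multiple of $\max\{|\theta|,w_p\}$, and hence
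$$|F_p^{(j)}(\e^{\ii\theta})|=j!\left|\int\frac{1-\zeta}{(\e^{\ii\theta}-\zeta)^{j+1}}\,\dd\mu_p(\zeta)\right|\lesssim\frac{w_p}{\max\{|\theta|,w_p\}^{j+1}}\le|\theta|^{-j}.$$
By \eqref{select}, these indices contribute $O(|\theta|^{-j})$ in total. The inequality $|\theta|^\ell m(|\theta|)^{\ell+1}\gtrsim1$ holds for $\ell=0$ and for $\ell=k$, and therefore for all $\ell$ in between. Thus $\|x\|_Y\lesssim1$.

Suppose now that $\theta^\gamma m(\theta)$ is non-decreasing. Let $N=2k+1$ and fix a smooth function $\Phi$ with support in $[-2,2]$ such that $\Phi(v)=v^N/N!$ for $|v|\le1$. Given $p\in P$, write $w=w_p$ and let $y_t=\Phi(w(t-n))$, noting that $y_t=0$ for $t\le0$. Put $x^p=w^{1-N}\nabla^Ny$, where $(\nabla y)_t=y_t-y_{t-1}$. The partial sums $w^{1-N}\nabla^{N-1}y$ are uniformly bounded. Since $Nw\le1$, one has $x_n^p=w$, so again $|x_n|\gtrsim S$. Furthermore,
$$F_p(\lambda)=\frac1{\lambda^{n+1}}\left(\frac{1-\lambda^{-1}}w\right)^NH(\lambda),\quad\mbox{where}\quad H(\lambda)=w\sum_{l\in\ZZ}\Phi(wl)\lambda^{-l}.$$
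Repeated summation by parts gives $|H^{(j)}(\e^{\ii\theta})|\lesssim w^{-j}(1+|\theta|/w)^{-L}$ for all fixed $j$ and $L$. As $1/w\le n$ and $N-k=k+1$, Leibniz's rule yields
$$|F_p^{(j)}(\e^{\ii\theta})|\lesssim n^j\min\left\{\frac{|\theta|}{\ep_p},\frac{\ep_p}{|\theta|}\right\}^{k+1},\quad0\le j\le k.$$
The right-hand side of \eqref{ap} is at most $|\theta|^{\ell-j}m(|\theta|)^{\ell+1}$ multiplied by $(\ep_p/|\theta|)^k$ if $\ep_p\ge|\theta|$, and by $(|\theta|/\ep_p)^{\gamma(k+1)}$ if $\ep_p<|\theta|$. Since $\gamma<1$, summing two geometric series gives $\|x\|_Y\lesssim1$.
\end{proof}

\subsection{The quantified Katznelson-Tzafriri theorem}

This final part applies the preceding results to operators. The first theorem identifies the worst possible rate in Theorem~\ref{KT_thm} on Banach spaces. The operator in part (b) satisfies \eqref{res} as it stands, with no additional constant, which matters because $\omega$ can be sensitive to constant multiples of $m$.

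\begin{thm}\label{KT_quant}
\begin{enumerate}[(a)]
\item Let $T$ be a power-bounded operator on a complex Banach space such that $\sigma(T)\cap\T=\{1\}$ and \eqref{res} holds. Then
$$\|T^n(I-T)\|=O(\omega(n)),\quad n\to\infty.$$
\item If $\kappa>1$, then there is a contraction $T$ on a complex Banach space such that $\sigma(T)\cap\T=\{1\}$, \eqref{res} holds and
$$\|T^n(I-T)\|\asymp\omega(n),\quad n\ge1.$$
\end{enumerate}
\end{thm}

\begin{proof}
For (a), argue as in \cite{Se15} with the operator-valued sequence $x_n=T^n(I-T)$. Its partial sums $I-T^{n+1}$ are bounded, and its boundary function satisfies
\begin{equation}\label{FT}
F_x^{(j)}(\lambda)=(-1)^jj!\,(I-T)R(\lambda,T)^{j+1},\quad j\ge0.
\end{equation}
Since $1\in\sigma(T)$, one has $m(\theta)\ge|1-\e^{\ii\theta}|^{-1}\ge1/\theta$, and hence
\begin{equation}\label{IT}
\|(I-T)R(\e^{\ii\theta},T)\|=\|I+(1-\e^{\ii\theta})R(\e^{\ii\theta},T)\|\le2|\theta|m(|\theta|).
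\end{equation}
Thus \eqref{an} holds and Theorem~\ref{main}(b) applies.

For (b), consider the space of complex measures $\nu$ with compact support in $\DD$ for which the seminorm $\|\nu\|=\sup_{f\in\A}|\int f\,\dd\nu|$ is finite. Let $X$ be the completion of its quotient by the null space of the seminorm. The set $\A$ is invariant under multiplication by $\zeta$ and by each $f_\theta$, so multiplication of measures by these functions induces contractions $T$ and $T_\theta$ on $X$. The operator $m(|\theta|)T_\theta$ is a two-sided inverse of $\e^{\ii\theta}-T$. Hence $\sigma(T)\cap\T\subset\{1\}$ and \eqref{res} holds. The constant function $1$ lies in $\A$, so for large $n$ the measures in Proposition~\ref{meas} satisfy $\|\nu_n\|\lesssim1$ and
$$\|T^n(I-T)\nu_n\|\ge\left|\int\zeta^n(1-\zeta)\,\dd\nu_n(\zeta)\right|\gtrsim\omega(n).$$
As $\omega(n)\gtrsim1/n$, the spectral radius of $T$ is $1$, and so $1\in\sigma(T)$. The upper bound follows from (a). The finitely many remaining values of $n$ affect only the constants, since $\|T^n(I-T)\|$ is non-increasing.
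\end{proof}

\begin{rem}
\begin{enumerate}[(a)]
\item The hypotheses of (a) force $\kappa\ge1$. For any such $m$ and any $\eta>0$, part (b) applies to $(1+\eta)m$ and gives a contraction with $\|R(\e^{\ii\theta},T)\|\le(1+\eta)m(|\theta|)$ and $\|T^n(I-T)\|\gtrsim\omega(n)$.
\item The condition $\kappa>1$ in (b) cannot be relaxed to $\kappa\ge1$. Suppose that $|1-\e^{\ii\theta_0}|\,m(\theta_0)=1$ for some $\theta_0$, and let $T$ be as in (a). The Neumann series about $\e^{\pm\ii\theta_0}$, together with the bound $\|R(\lambda,T)\|\lesssim(|\lambda|-1)^{-1}$ on $\EE$, show that $(\lambda-1)R(\lambda,T)$ is bounded in a punctured neighbourhood of $1$. Thus $1$ is a simple pole of the resolvent and $\|T^n(I-T)\|$ decays exponentially.
\item By Example~\ref{ex}(a), the rate $(n^{-1}\log n)^{1/\alpha}$ is attained for every $\alpha>1$, and for all large $n$. The example in \cite[Theorem~3.6]{Se16} requires $\alpha>2$ and is shown to attain the rate along a subsequence.
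\end{enumerate}
\end{rem}

On Hilbert spaces the integral in \eqref{key} can be estimated more efficiently. The device used, a combination of Parseval's identity with the resolvent identity, is familiar from the Gearhart-Pr\"uss theorem and from \cite{BT}.

\begin{thm}\label{Hilb}
Let $T$ be a power-bounded operator on a complex Hilbert space such that $\sigma(T)\cap\T=\{1\}$ and \eqref{res} holds. Then, for every $c\in(0,1)$,
\begin{equation}\label{Hrate}
\|T^n(I-T)\|=O\bigg(\sup_{0<\theta\le\pi}\theta\,\e^{-cn/m(\theta)}\bigg),\quad n\to\infty.
\end{equation}
\end{thm}

\begin{proof}
Let $y,z$ be unit vectors and $x_n=\langle T^n(I-T)y,z\rangle$. By \eqref{FT} and \eqref{IT}, this sequence satisfies \eqref{bdd} and \eqref{an} with constants independent of $y$ and $z$, so \eqref{trivial} and \eqref{key} hold uniformly in $y$ and $z$. Let $\ep=\ep_p$, $M=m(\ep_p)$, $u=n/M$ and $N=\lfloor u\rfloor$, and suppose that $N\ge2$. For $\lambda=\e^{\ii\theta}$ with $\theta\in A_p$, \eqref{FT} and \eqref{IT} give
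$$|F_x^{(N)}(\lambda)|\lesssim N!\,\ep M^{N-1}\|R(\lambda,T)y\|\,\|R(\lambda,T)^*z\|.$$
With $s=1+1/M$, the resolvent identity yields $\|R(\lambda,T)y\|\le2\|R(s\lambda,T)y\|$. By Parseval's identity,
$$\int_{A_p}\|R(\e^{\ii\theta},T)y\|^2\,\dd\theta\le8\pi\sum_{j\ge0}\frac{\|T^jy\|^2}{s^{2j+2}}\lesssim M,$$
and likewise for the adjoint. The Cauchy-Schwarz inequality now shows that the integral in \eqref{key} is $O(N!\,\ep M^N)$. Fix $\beta\in(c,1)$. By \eqref{Stirling},
$$|x_n[\chi_p]|\lesssim\ep_p\e^{-\beta n/m(\ep_p)}+\frac1{n^2\ep_p},$$
and by \eqref{trivial} this remains true when $N<2$. Let $\tau$ denote the supremum in \eqref{Hrate}. Then $\e^{-\beta n/m(\ep_p)}\le\min\{1,(\tau/\ep_p)^{\beta/c}\}$. Summing over $p$, and using \eqref{trivial} when $\ep_p<1/n$, gives $|x_n|\lesssim\tau+1/n$, since $\beta/c>1$. Finally $\tau\ge(\e n)^{-1}$, because $m(1/n)\ge n$. Taking the supremum over $y$ and $z$ completes the proof.
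\end{proof}

\begin{rem}
If $m$ has reciprocally positive increase, which means that $m(\ep/v)\gtrsim v^\alpha m(\ep)$ for some $\alpha>0$, all $v\ge1$ and all small $\ep$, then the supremum in \eqref{Hrate} is $O(m^{-1}(n))$. Thus Theorem~\ref{Hilb} contains \cite[Theorem~2.3]{NS}. For general $m$, an estimate free of the logarithmic loss was obtained in \cite{NS} only for quasi-multiplication operators, a class which includes the normal operators. The form of \eqref{Hrate} is the one suggested by that case, since a spectral point $(1-1/m(\theta))\e^{\ii\theta}$ already forces $\|T^n(I-T)\|\gtrsim\theta(1-1/m(\theta))^n$. In contrast to Theorem~\ref{KT_quant}, the endpoint $c=1$ is not settled here.
\end{rem}

\end{document}
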